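\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ep}{\varepsilon}
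\newcommand{\ext}{\partial_{\mathrm e}}
\newcommand{\Cs}{$C^*$-al\-ge\-bra}
\newcommand{\sh}{$^*$-ho\-mo\-mor\-phism}

\title{The range of the invariants of just-infinite \Cs s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\o rdam proved that every infinite dimensional metrizable Choquet simplex is the trace simplex of a residually finite dimensional just-infinite AF-algebra. We show that, along with the simplex, one can prescribe the dimensions of the finite dimensional irreducible representations to be any sequence tending to infinity, and their traces to be any sequence of distinct extreme points. This answers a question of Grigorchuk, Musat and R\o rdam.

Passing to approximately subhomogeneous algebras, we also prescribe the $K$-groups, the class of the unit, and the pairing with traces, subject only to a necessary integrality condition. The joint range of these invariants on unital separable residually finite dimensional just-infinite \Cs s is thereby determined. In particular, such an algebra can be projectionless. We also answer, in the negative, R\o rdam's question whether the dimension group in the AF case must embed into a product of copies of $\Z$.
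\end{abstract}

\section{Introduction}

An infinite dimensional \Cs{} is just-infinite if each of its non-zero closed two-sided ideals has finite codimension. Grigorchuk, Musat and R\o rdam, \cite{GMR}, divided the separable just-infinite \Cs s into three classes. Two of these are built from simple \Cs s. The third, which is our subject, consists of the residually finite dimensional (RFD) ones. The finite dimensional irreducible representations of such an algebra form, up to equivalence, a sequence $\pi_1,\pi_2,\dots$. Their dimensions $k_1,k_2,\dots$ tend to infinity and make up the \emph{characteristic sequence}. In the unital case each $\pi_j$ gives an extremal tracial state $\tau_j$.

AF examples and non-exact examples were found in \cite{GMR}, and group \Cs s of this kind in \cite{BGS}. The strongest earlier realization result that we know of is due to R\o rdam, \cite[Theorem 3.4]{Ror}: all infinite dimensional metrizable Choquet simplices occur as trace simplices of RFD just-infinite AF-algebras. In his construction the numbers $k_j$ are an output and grow at least exponentially, and the traces $\tau_j$ are always dense in the extreme boundary. The question of which characteristic sequences occur is raised in \cite[Section 4.1]{GMR} and again in \cite[Remark 3.5]{Ror}. The latter also asks whether the dimension group of a RFD just-infinite AF-algebra is always an ordered subgroup of $\prod_j\Z$.

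We prove in Section~\ref{sec:AF} that the simplex, the position of the traces $\tau_j$ in it, and the characteristic sequence can be chosen independently. Any sequence of distinct extreme points and any sequence $k_j\to\infty$ are realized together by an AF-algebra (Theorem~\ref{thm:AF}). We also determine when this can be done with a dimension group whose order comes from $\prod_j\Z$. Instead of writing down a Bratteli diagram, we build the dimension group from affine functions, using a version of Edwards' separation theorem with integrality constraints. For simple dimension groups, realizations by affine functions go back to Effros, Handelman and Shen, \cite{EHS}, and realizations with the pointwise order are due to Handelman, \cite{Han}.

Section~\ref{sec:K} contains the main result, Theorem~\ref{thm:main}, which adds $K$-theory to these data. Any two countable abelian groups can be the $K$-groups, with any unit class and any unital pairing with the simplex, provided that the pairing with $\tau_j$ takes values in $k_j^{-1}\Z$. All the conditions imposed are necessary. The theorem is a counterpart of Elliott's range theorem for simple \Cs s, \cite{Ell96}, and we borrow his strategy. We realize the $K$-theory by pullbacks, and then deform the connecting maps so that they contain point evaluations, as in Goodearl's algebras, \cite{Goo}. Here the deformation must preserve each $\pi_j$ and must leave no other primitive quotient apart from the algebra itself.

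In Section~\ref{sec:ex} we exhibit a RFD just-infinite AF-algebra with $k_j=j$, one whose dimension group contains $\Q$, and RFD just-infinite \Cs s without non-trivial projections.

\section{Preliminaries}\label{sec:prelim}

Ideals are closed and two-sided, traces are tracial states, and $\tr$ is the normalized trace on a matrix algebra. We write $\Aff(\Delta)$ for the real continuous affine functions on a compact convex set $\Delta$, and $\ext\Delta$ for its extreme boundary. If $\cB$ is a unital \Cs{} with trace simplex $T(\cB)$, then each $g\in K_0(\cB)$ defines a function $\hat g\in\Aff(T(\cB))$.

Suppose that $\cB$ is unital, separable, RFD and just-infinite. The facts about $\pi_j$ and $k_j$ recalled in the introduction are \cite[Theorem 3.10 and Proposition 3.18]{GMR}. The traces $\tau_j=\tr\circ\pi_j$ are distinct extreme points of the metrizable Choquet simplex $T(\cB)$, and all other extremal traces are of type II$_1$, \cite[Proposition 2.1]{Ror}. Moreover,
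\begin{equation}\label{eq:int}
k_j\,\hat g(\tau_j)=K_0(\pi_j)(g)\in\Z,\qquad g\in K_0(\cB).
\end{equation}

\begin{definition}
A \emph{marked simplex} $(\Delta,\{e_j\},\{k_j\})$ consists of a metrizable Choquet simplex $\Delta$, distinct extreme points $e_1,e_2,\dots$ of $\Delta$, and positive integers $k_j\to\infty$. An algebra $\cB$ as above \emph{realizes} it if, for some enumeration of the $\pi_j$, we have $\dim\pi_j=k_j$ and there is an affine homeomorphism $\chi\colon\Delta\to T(\cB)$ with $\chi(e_j)=\tau_j$ for all $j$.
\end{definition}

Given a marked simplex, put
$$\rho_j(f)=k_jf(e_j),\qquad \rho=(\rho_j)_{j\ge1},\qquad E=\{f\in\Aff(\Delta):\rho_j(f)\in\Z\text{ for all }j\}.$$
Then $E$ is a closed subgroup of $\Aff(\Delta)$ containing $1$. Inequalities between functions are always pointwise.

Edwards' separation theorem, \cite[Theorem II.3.10]{Alf}, says that if $f^-\le f^+$ are real functions on $\Delta$, with $f^-$ upper semicontinuous and convex and $f^+$ lower semicontinuous and concave, then $f^-\le f\le f^+$ for some $f\in\Aff(\Delta)$. Semicontinuity and convexity of $f^-$ are preserved if its values are raised at finitely many \emph{extreme} points. Likewise we may lower $f^+$ at finitely many extreme points.

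\begin{lemma}\label{lm:sep}
Let $f^-\le f^+$ be as in Edwards' theorem, and suppose that $[f^-(e_j),f^+(e_j)]$ meets $k_j^{-1}\Z$ for each $j$. Then $f^-\le f\le f^+$ for some $f\in E$.
\end{lemma}

\begin{proof}
The sets $S_n=\{j:k_j<2^n\}$ are finite, and $S_0=\emptyset$. We construct $f_n\in\Aff(\Delta)$ between $f^-$ and $f^+$ with $\rho_j(f_n)\in\Z$ for $j\in S_n$. Edwards' theorem gives $f_0$. Given $f_n$ and $j\in S_{n+1}$, let $y_j$ be a point of $[f^-(e_j),f^+(e_j)]\cap k_j^{-1}\Z$ nearest to $f_n(e_j)$. Then $y_j=f_n(e_j)$ if $j\in S_n$, and otherwise $|y_j-f_n(e_j)|<k_j^{-1}\le2^{-n}$.

Raise $\max(f^-,f_n-2^{-n})$ and lower $\min(f^+,f_n+2^{-n})$ to the value $y_j$ at $e_j$, for $j\in S_{n+1}$. Let $f_{n+1}\in\Aff(\Delta)$ lie between the resulting functions. The sequence $\{f_n\}$ converges uniformly, and its limit has the required properties.
\end{proof}

We use the following facts about AF-algebras, \cite{EHS,Ell76}, see also \cite[Section 7]{Bla}. Every countable unperforated ordered group with Riesz interpolation and an order unit is the ordered $K_0$-group of a unital AF-algebra, which is unique up to isomorphism. Traces on the algebra correspond to states on the group, ideals to order ideals, and quotients to quotients.

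We end with two facts from topological $K$-theory. Any two countable abelian groups are the $K$-groups of $C_0(S)$ for some second countable locally compact Hausdorff space $S$, \cite[Section 23.10]{Bla}. They are therefore the groups $\widetilde K^0$ and $K^1$ of a path connected compact metrizable space, namely the one-point compactification of $S\times\R^2$.

For a hermitian vector bundle $U$ over a connected compact space $S$, let $\End(U)$ be its \Cs{} of continuous endomorphisms. A unital \sh{} $\beta$ from $\cF=\bigoplus_lM_{d_l}$ to $\End(U)$ amounts to a decomposition $U=\bigoplus_l\C^{d_l}\otimes U_l$. Let
$$[\beta]\colon K_0(\cF)\to\widetilde K^0(S)$$
send the $l$th generator to $[U_l]-\mathrm{rank}\,U_l$. Every homomorphism $K_0(\cF)\to\widetilde K^0(S)$ arises from some $U$ and some injective $\beta$. Representations of $\cF$ are regarded as constant \sh s on trivial bundles. Since bundles with the same reduced class are stably isomorphic, $[\beta]=[\beta']$ implies that $\beta\oplus\kappa$ and $\beta'\oplus\kappa'$ are unitarily equivalent for some finite dimensional representations $\kappa,\kappa'$ of $\cF$.

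\section{The traces and the characteristic sequence of a just-infinite AF-algebra}\label{sec:AF}

Fix a marked simplex. For $n\ge0$, an \emph{$n$-gauge} is a function $w\ge0$ in $E$ such that $\rho_j(w)=0$ precisely when $j\le n$, and $\rho_j(w)\to\infty$. The constant $1$ is a $0$-gauge. For a gauge $w$ put
$$\|f\|_w=\inf\{C\ge0:|f|\le Cw\},\qquad E_w=\{f\in E:\|f\|_w<\infty\}.$$
The group $E_w$ is complete in the metric given by $\|\cdot\|_w$. We shall use an $n$-gauge to generate the kernel of $\pi_1\oplus\dots\oplus\pi_n$.

\begin{lemma}\label{lm:gauge}
Let $w$ be an $n$-gauge, and let $S\subseteq E_w$ be a countable set of functions vanishing at $e_{n+1}$. Then $S\subseteq E_{w'}$ for some $(n+1)$-gauge $w'\le w$.
\end{lemma}

\begin{proof}
Write $S=\{h_1,h_2,\dots\}$ and choose $c_i>0$ with $c_i|h_i|\le2^{-i}w$. The function $h=\sum_ic_i|h_i|$ is continuous and convex, $0\le h\le w$, and $h(e_{n+1})=0$. Put $t_j=\min(w(e_j),k_j^{-1/2})$. Obtain $f^-$ from $h$ by raising its value at $e_j$ to $\max(h(e_j),t_j)$, for all $j>n+1$. As $t_j\to0$, this is a uniform limit of functions obtained by finitely many such changes, so it is upper semicontinuous and convex.

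Obtain $f^+$ by lowering $w$ to $0$ at $e_{n+1}$. Then $f^-\le f^+$ and $f^+(e_j)\in k_j^{-1}\Z$, so Lemma~\ref{lm:sep} gives $w'\in E$ between them. We have $h\le w'\le w$ and $w'(e_{n+1})=0$. For $j>n+1$ we have $\rho_j(w')\ge\min(\rho_j(w),k_j^{1/2})$, which is positive and tends to infinity.
\end{proof}

The next lemma will let us control the order on the dimension group. Call $g\in E$ \emph{$w$-regular} if $\rho(g)\ne0$ and if, in case $g\ge0$, there are $\ep>0$ and $r\in\N$ such that $g\ge\ep w$ on $\ext\Delta\setminus\{e_1,\dots,e_r\}$. This property persists when $w$ is replaced by a smaller gauge.

\begin{lemma}\label{lm:generic}
Let $w$ be a gauge, $K$ a countable subgroup of $E$, $c_0\in E$ and $\delta>0$. There is $c\in E$ with $|c-c_0|\le\delta w$ such that all elements of $(K+\Z c)\setminus K$ are $w$-regular.
\end{lemma}

\begin{proof}
Given $\eta>0$, choose $r$ such that $\eta\rho_j(w)\ge2$ for $j>r$. For each $x\in\ext\Delta\setminus\{e_1,\dots,e_r\}$, Lemma~\ref{lm:sep} gives $s_x\in E$ with
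$$0\le s_x\le\eta w,\qquad s_x(x)\ge\eta w(x)/2.$$

Fix $h\in K$ and an integer $m\ne0$, and consider the closed subsets
$$C_0=\{c:\rho(mc+h)=0\},\qquad C_1=\{c:mc+h\ge0\}$$
of the complete metric space $c_0+E_w$. Adding $s_{e_j}$, for small $\eta$ and large $j$, shows that $C_0$ has empty interior. If $c$ is an interior point of $C_1$, then for small $\eta$ all the functions $c\pm s_x$ lie in $C_1$. Hence $mc+h\ge s_x$ for all $x$, so that $mc+h\ge\eta w/2$ on $\ext\Delta\setminus\{e_1,\dots,e_r\}$.

Thus $mc+h$ is $w$-regular whenever $c$ avoids the nowhere dense set $C_0\cup\partial C_1$. There are countably many pairs $(m,h)$, so Baire's theorem applies.
\end{proof}

\begin{lemma}\label{lm:riesz}
Let $w$ be an $n$-gauge and $K$ a subgroup of $E$. Assume that the elements of $K$ vanishing at $e_1,\dots,e_n$ lie in $E_w$, and that $K$ contains $p_1,\dots,p_n\ge0$ with $\rho_i(p_j)=\delta_{ij}$ for $1\le i,j\le n$. Let $a_1,a_2,b_1,b_2\in K$ and $\delta>0$ satisfy
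\begin{equation}\label{eq:ready}
b_i-a_l\ge3\delta w,\qquad\rho_j(b_i-a_l)\ge3,\qquad i,l=1,2,\quad j>n.
\end{equation}
Then there is $c\in K+E_w$ with $a_l+\delta w\le c\le b_i-\delta w$ for $i,l=1,2$.
\end{lemma}

\begin{proof}
Put $f^-=\max(a_1,a_2)+\delta w$ and $f^+=\min(b_1,b_2)-\delta w$. Then
$$f^+-f^-\ge\tfrac13\big(\min(b_1,b_2)-\max(a_1,a_2)\big)\ge0.$$
So $[f^-(e_j),f^+(e_j)]$ has length at least $k_j^{-1}$ if $j>n$, while its endpoints lie in $k_j^{-1}\Z$ if $j\le n$. In both cases it meets $k_j^{-1}\Z$.

Let $z=\sum_{j=1}^n\max(\rho_j(a_1),\rho_j(a_2))\,p_j\in K$. Each $g\in K$ is congruent to $\sum_{j=1}^n\rho_j(g)p_j$ modulo $E_w$. Hence $z-a_l$ and $b_i-z$ are congruent modulo $E_w$ to non-negative functions. It follows that $f^-\le z+Cw$ and $z-Cw\le f^+$ for some integer $C\ge1$.

Now apply Lemma~\ref{lm:sep} to $\max(f^-,z-Cw)\le\min(f^+,z+Cw)$. Its hypothesis holds at $e_j$: the relevant interval either is $[f^-(e_j),f^+(e_j)]$ or has an endpoint $(z\pm Cw)(e_j)\in k_j^{-1}\Z$. The resulting function $c$ lies in $z+E_w$.
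\end{proof}

\begin{proposition}\label{prop:chain}
Let $D$ be a countable subgroup of $E$ containing $1$. There are countable groups $D\subseteq H_0\subseteq H_1\subseteq\dots\subseteq E$ and $n$-gauges $w_n$, with $1=w_0\ge w_1\ge\cdots$, such that $\Q H_0$ is dense in $\Aff(\Delta)$ and, for all $n\ge0$:
\begin{enumerate}
\item $H_{n+1}\subseteq H_n+E_{w_n}$, and the elements of $H_n$ vanishing at $e_1,\dots,e_n$ lie in $E_{w_n}$.
\item $H_n$ contains $p_{n,0},\dots,p_{n,n}\ge w_n$ with $\rho_i(p_{n,j})=\delta_{ij}$ for $1\le i\le n$ and $0\le j\le n$.
\item If $a_1,a_2,b_1,b_2\in H_n$ satisfy \eqref{eq:ready} with $w=w_n$ and some $\delta>0$, then there are $c\in H_{n+1}$ and $\ep>0$ with $a_l+\ep w_n\le c\le b_i-\ep w_n$ for $i,l=1,2$.
\item All elements of $H_n\setminus D$ are $w_n$-regular.
\end{enumerate}
\end{proposition}

\begin{proof}
To \emph{adjoin $c_0$ within $\delta w$} to a countable group $K$ will mean to pass to the group $K+\Z c$ of Lemma~\ref{lm:generic}. We may do this countably many times in succession, and all elements added are $w$-regular.

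For each $f$ in a countable dense subset of $\Aff(\Delta)$ and each $m\in\N$, Lemma~\ref{lm:sep} gives $c_0\in E$ with $|c_0-mf|\le1$. Adjoin all these to $D$ within $w_0=1$. This gives $H_0$, and we put $p_{0,0}=1$.

Suppose that $H_n$, $w_n$ and the $p_{n,j}$ have been found. For each of the countably many quadruples in (iii), take an element given by Lemma~\ref{lm:riesz} and adjoin it within $\frac\delta2w_n$. We obtain a countable group $H_n'\subseteq H_n+E_{w_n}$ containing the elements required in (iii).

Next we find $p_0',\dots,p'_{n+1}\ge0$ in $H_n+E_{w_n}$ with $\rho_i(p_j')=\delta_{ij}$ for $1\le i\le n+1$. Put $p_0'=0$. By Lemma~\ref{lm:sep} there is $p'_{n+1}\in E$ between $0$ and $w_n$ with $\rho_{n+1}(p'_{n+1})=1$. For $1\le j\le n$ and a large integer $C$, the same lemma gives $s_j\in E$ with
$$0\le s_j\le\min(p_{n,j},Cw_n),\qquad s_j(e_{n+1})=p_{n,j}(e_{n+1}).$$
Put $p_j'=p_{n,j}-s_j$.

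Let $K=H_n'+\sum_j\Z p_j'\subseteq H_n+E_{w_n}$. The elements of $K$ vanishing at $e_1,\dots,e_{n+1}$ lie in $E_{w_n}$, by the second part of (i) for $H_n$. By Lemma~\ref{lm:gauge} they lie in $E_{w_{n+1}}$ for some $(n+1)$-gauge $w_{n+1}\le w_n$. Form $H_{n+1}$ by adjoining the functions $p_j'+2w_{n+1}$ to $H_n'$ within $w_{n+1}$, and call the adjoined elements $p_{n+1,j}$. Then (ii) and (iv) hold for $H_{n+1}$. Finally, $H_{n+1}\subseteq K+E_{w_{n+1}}$, which gives the first part of (i) for $n$ and its second part for $n+1$.
\end{proof}

\begin{theorem}\label{thm:AF}
Every marked simplex is realized by a unital RFD just-infinite AF-algebra $\cA$. Given a countable subgroup $D$ of $E$ containing $1$, one can arrange that $g\mapsto\hat g\circ\chi$ is an isomorphism from $K_0(\cA)$ onto a subgroup $H$ of $E$ containing $D$. If $D=\Z1$, one can further arrange that $K_0(\cA)^+$ corresponds to $\{g\in H:g\ge0\}$ and that $\rho$ is injective on $H$.
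\end{theorem}

\begin{proof}
In the notation of Proposition~\ref{prop:chain}, put $H=\bigcup_nH_n$ and
$$H^+=\{0\}\cup\{g\in H:g\ge\ep w_n\text{ for some }n\ge0\text{ and }\ep>0\}.$$
As the gauges decrease, $H^+$ is a cone. It makes $H$ an unperforated ordered group with order unit $1$.

To check Riesz interpolation, let $a_l,b_i\in H$ with $b_i-a_l\in H^+$ for $i,l=1,2$. If one of the differences is zero, the common value interpolates. Otherwise all four dominate $\ep w_m$ for some $m$ and $\ep>0$. Since $\rho_j(w_m)\to\infty$, condition \eqref{eq:ready} holds with $w=w_n$ for all large $n$, and (iii) provides an interpolant. Hence $(H,H^+,1)$ is the ordered $K_0$-group of a unital AF-algebra $\cA$.

Evaluation at a point of $\Delta$ is a state on $H$, and different points give different states because $\Q H$ is dense. Conversely, let $s$ be a state. All strictly positive functions in $H$ belong to $H^+$, so $\min g\le s(g)\le\max g$ for $g\in H$. Thus $s$ extends to a unital linear functional of norm one on $\Aff(\Delta)$, which is evaluation at a point. This yields an affine homeomorphism $\chi\colon\Delta\to T(\cA)$ with $\hat g\circ\chi=g$ for $g\in H$.

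By (ii), the map $(\rho_1,\dots,\rho_n)\colon H\to\Z^n$ takes $H^+$ onto $(\Z^+)^n$, and it takes $1$ to $(k_1,\dots,k_n)$. By (i) we have $H\subseteq H_n+E_{w_n}$, so its kernel is $H\cap E_{w_n}$. The kernel contains $p_{n,0}\ge w_n$, and is therefore the order ideal generated by $p_{n,0}$. The corresponding ideal $I_n$ of $\cA$ satisfies
$$\cA/I_n\cong M_{k_1}\oplus\dots\oplus M_{k_n}.$$
The $j$th summand gives an irreducible representation $\pi_j$ with $\tr\circ\pi_j=\chi(e_j)$. Up to equivalence it is thus independent of $n\ge j$. In particular, $\cA$ is infinite dimensional.

A non-zero ideal $I$ of $\cA$ contains a projection whose class $g$ dominates some $\ep w_n$. Then $Cg-p_{n,0}\in H^+$ for a large integer $C$, so $I\supseteq I_n$. This proves that $\cA$ is just-infinite and that the $\pi_j$ are all its finite dimensional irreducible representations. The ideal $\bigcap_j\ker\pi_j$ has infinite codimension and so is zero. Hence $\cA$ is RFD.

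Suppose finally that $D=\Z1$. By (iv), each non-zero $g\in H$ is $w_n$-regular for some $n$, so $\rho(g)\ne0$. If also $g\ge0$, then $g\ge\ep w_n$ on $\ext\Delta\setminus\{e_1,\dots,e_r\}$ for some $\ep>0$ and $r\ge n$. It follows that $g\ge\ep w_r$ on $\ext\Delta$, and hence on $\Delta$. Thus $g\in H^+$.
\end{proof}

An infinite dimensional Choquet simplex has infinitely many extreme points. So each such metrizable simplex can be combined with each sequence $k_j\to\infty$.

\begin{corollary}\label{cor:prod}
The following are equivalent for a marked simplex:
\begin{enumerate}
\item The set $\{e_j\}$ is dense in $\ext\Delta$.
\item It is realized by an AF-algebra $\cA$ for which $(K_0(\pi_j))_{j\ge1}\colon K_0(\cA)\to\prod_j\Z$ is an order isomorphism onto its image, equipped with the coordinatewise order.
\end{enumerate}
\end{corollary}

\begin{proof}
If (i) holds, then a function in $\Aff(\Delta)$ is non-negative as soon as it is so at each $e_j$. Hence (ii) follows from the last part of Theorem~\ref{thm:AF}.

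If (i) fails, then the closed convex hull of $\{e_j\}$ misses some $x\in\Delta$, by Milman's theorem. Choose $f\in\Aff(\Delta)$ with $f(x)\le-1$ and $f(e_j)\ge1$ for all $j$. For any AF-algebra $\cA$ realizing the marked simplex, the rational multiples of the functions $\hat g\circ\chi$ are dense in $\Aff(\Delta)$. Approximating $f$, we find $g\in K_0(\cA)$ with $K_0(\pi_j)(g)>0$ for all $j$ and $\hat g(\chi(x))<0$. So (ii) fails.
\end{proof}

\section{The $K$-theory of a just-infinite \Cs}\label{sec:K}

We now change the $K$-theory of an AF-algebra while keeping its marked simplex. Up to and including Proposition~\ref{prop:transfer} we fix:
\begin{itemize}
\item a unital RFD just-infinite AF-algebra $\cA$, with $H=K_0(\cA)$, and finite dimensional subalgebras $\C1=\cA_1\subseteq\cA_2\subseteq\cdots$ with dense union;
\item countable abelian groups $G_0,G_1$, an element $u\in G_0$, and a homomorphism $\theta\colon G_0\to H$ with $\theta(u)=[1]$.
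\end{itemize}
Put $N=\ker\theta$ and $Q=H/\theta(G_0)$, and let $\xi\colon H\to Q$ be the quotient map. For $\cF=\cA_m$, let $\iota_\cF\colon K_0(\cF)\to H$ be the canonical map.

Choose path connected compact metrizable spaces $Y$ and $Z$ with
$$\widetilde K^0(Y)=N,\qquad K^1(Y)=G_1,\qquad\widetilde K^0(Z)=Q,\qquad K^1(Z)=0.$$
Form $X$ from $Y\sqcup(Z\times[0,1])$ by collapsing $Z\times\{1\}$ to a point of $Y$, and identify $Z$ with $Z\times\{0\}\subseteq X$. Then $X$ is path connected and deformation retracts onto $Y$, and the inclusion $Z\to X$ is null-homotopic. All bundles over $X$ will be pulled back from $Y$, so they are trivialized over the cone on $Z$.

\begin{definition}
A \emph{block} over $\cF=\cA_m$ is a \Cs
$$\cM=\{(a,f)\in\cF\oplus\End(V):f|_Z=\beta(a)\},$$
where $V$ is a bundle over $X$ and $\beta\colon\cF\to\End(V|_Z)$ is an injective unital \sh{} with $[\beta]=\xi\circ\iota_\cF$. For $b=(a,f)$ we write $q(b)=a$ and $b(x)=f(x)$, and we put $\cL=\ker q$.

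Let $\cM'$ be a block over $\cF'\supseteq\cF$, given by $V'$ and $\beta'$. Suppose that $V'=V\oplus W$ and $\beta'|_\cF=\beta\oplus\omega|_Z$ for a unital \sh{} $\omega\colon\cF\to\End(W)$. The map
$$\cM\to\cM',\qquad(a,f)\mapsto(a,f\oplus\omega(a)),$$
is then called \emph{standard}, with \emph{twist} $[\omega]\colon K_0(\cF)\to N$.
\end{definition}

A block is separable and subhomogeneous, $q$ is surjective, and $\|b\|=\max_{x\in X}\|b(x)\|$. The ideal $\cL$ consists of the sections vanishing on $Z$. Thus an irreducible representation of $\cM$ either factors through $q$ or is evaluation at a point of $X\setminus Z$.

\begin{lemma}\label{lm:standard}
Let $\cM$ be a block over $\cF$, let $\cF'=\cA_{m'}\supseteq\cF$, and let $\lambda\colon K_0(\cF)\to N$ be a homomorphism. There is a standard map with twist $\lambda$ from $\cM$ to some block over $\cF'$.
\end{lemma}

\begin{proof}
Choose $\omega\colon\cF\to\End(W)$ over $X$ with $[\omega]=\lambda$, and an injective $\beta'\colon\cF'\to\End(U)$ over $Z$ with $[\beta']=\xi\circ\iota_{\cF'}$. Since $[\omega|_Z]=0$, we have $[\beta'|_\cF]=[\beta\oplus\omega|_Z]$. So $\beta'|_\cF\oplus\kappa'$ is unitarily equivalent to $\beta\oplus\omega|_Z\oplus\kappa$ for some representations $\kappa,\kappa'$ of $\cF$.

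After adding a further representation to both, we may assume that $\kappa'$ extends to $\cF'$. Absorb this extension into $\beta'$, and $\kappa$ into $\omega$. Then use the unitary equivalence to identify $U$ with $(V\oplus W)|_Z$.
\end{proof}

Let $\partial\colon K^0(Z)\to K^1(X,Z)$ be the boundary map. It vanishes on trivial bundles, and $K^1(Z)=0$, so
\begin{equation}\label{eq:K1}
K^1(X,Z)/\partial(Q)\cong K^1(X)=G_1.
\end{equation}

\begin{lemma}\label{lm:Kblock}
For a block $\cM$ over $\cF$ there are isomorphisms
$$K_0(\cM)\cong\ker(\xi\circ\iota_\cF)\oplus N,\qquad K_1(\cM)\cong K^1(X,Z)\big/\partial\big(\xi(\iota_\cF(K_0(\cF)))\big),$$
the first having $K_0(q)$ as its first component. A standard map with twist $\lambda$ induces $(h,y)\mapsto(h',y+\lambda(h))$ on $K_0$, where $h'$ is the image of $h$ in $K_0(\cF')$. On $K_1$ it induces the natural quotient map.
\end{lemma}

\begin{proof}
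The block is the pullback of $\beta$ and the surjection $\End(V)\to\End(V|_Z)$. As $K^1(Z)=0$, the Mayer--Vietoris sequence, \cite[Section 21.2]{Bla}, identifies $K_0(\cM)$ with the pairs in $K_0(\cF)\oplus K^0(X)$ whose entries have the same image in $K^0(Z)$. The restriction map $\Z\oplus N\to\Z\oplus Q$ is $(r,y)\mapsto(r,0)$. Hence such a pair $(h,(r,y))$ is given by an arbitrary $h\in\ker[\beta]$ and an arbitrary $y\in N$. The formula for a standard map follows from additivity of $K_0$ under direct sums of \sh s.

We have $K_1(\cL)=K^1(X,Z)$ by Morita equivalence, and $K_1(\cF)=0$. Thus $K_1(\cM)$ is the cokernel of the exponential map of $0\to\cL\to\cM\to\cF\to0$. By naturality this map is $\partial\circ K_0(\beta)=\partial\circ[\beta]$, up to sign. A standard map restricts to the corner inclusion $f\mapsto f\oplus0$ on $\cL$, which induces the identity on $K^1(X,Z)$.
\end{proof}

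\begin{lemma}\label{lm:small}
Let $f_1,\dots,f_s$ be non-zero projections in $\cA$, let $I$ be a non-zero ideal, and let $R\in\N$. There is a non-zero projection $p\in I$ such that $R[p]\le[f_l]$ in $K_0(\cA)$ for all $l$.
\end{lemma}

\begin{proof}
The AF-algebra $\cA$ is prime, \cite[Lemma 3.2]{GMR}, so any two non-zero projections have equivalent non-zero subprojections. This settles the case $R=1$.

If $p$ is a non-zero projection, then $\pi_j(p)\ne0$ for all but finitely many $j$, so $\dim p\cA p\ge2$. Hence $p\cA p$ contains two orthogonal non-zero projections, which we may take to be equivalent. Iterating this gives the general case.
\end{proof}

The next lemma deforms a standard map. It is the inductive step of the construction.

\begin{lemma}\label{lm:step}
Let $\cM$ be a block over $\cF=\cA_m$, let $\Omega\subseteq\cM$ be finite, let $0<\ep<1$, and let $I$ be a non-zero ideal of $\cA$. There is $m'>m$ with the following property. For every homomorphism $\lambda\colon K_0(\cF)\to N$ there are a block $\cM'$ over $\cF'=\cA_{m'}$, a unital \sh{} $\varphi\colon\cM\to\cM'$ and a non-zero projection $P\in\cF'\cap I$ such that, with $\gamma=q'\circ\varphi$:
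\begin{enumerate}
\item $\varphi$ is homotopic to a standard map with twist $\lambda$.
\item $\gamma(b)-q(b)\in P\cF'P$ for $b\in\cM$, and $\nu(P)\le\ep$ for $\nu\in T(\cF')$.
\item $\|\gamma(b)\|\ge\|b\|-\ep$ for $b\in\Omega$, and $P$ lies in the ideal of $\cF'$ generated by $\gamma(\cL)$.
\item If $\gamma(b)\ne0$, then $\varphi(b)(x)\ne0$ for all $x\in X$.
\item For each $\mu\in T(\cM')$ there is $\nu\in T(\cF')$ with $\|\mu\circ\varphi-\nu\circ\gamma\|\le2\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many points of $X$, at least one outside $Z$, such that the direct sum $\sigma_1\colon\cM\to M_d$ of the evaluations at these points satisfies $\|\sigma_1(b)\|\ge\|b\|-\ep$ on $\Omega$. Move the points along paths into $Z$, trivializing $V$ along each path. This gives a homotopy $\{\sigma_s\}_{s\in[0,1]}$ of unital \sh s with $\sigma_0=\kappa_0\circ q$, for a representation $\kappa_0\colon\cF\to M_d$.

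Let $f^{(l)}_{ij}$ be matrix units for the $l$th summand of $\cF$, and let $r_l$ be the multiplicity of that summand in $\kappa_0$. Fix an integer $R\ge d/\ep$. By Lemma~\ref{lm:small} there are $m'>m$ and a non-zero projection $p\in\cF'\cap I$ with $R[p]\le[f^{(l)}_{11}]$ in $K_0(\cF')$ for all $l$. Choose projections $p_l\le f^{(l)}_{11}$ in $\cF'$ of class $r_l[p]$, and put
$$P=\sum_{l,i}f^{(l)}_{i1}\,p_l\,f^{(l)}_{1i}.$$
This projection lies in $I$, commutes with $\cF$, and has class $d[p]$. So $\nu(P)\le d/R\le\ep$ for $\nu\in T(\cF')$, and there is a unital embedding $\eta\colon M_d\to P\cF'P$ sending minimal projections to projections of class $[p]$.

The maps $a\mapsto Pa$ and $\eta\circ\kappa_0$ from $\cF$ to $P\cF'P$ agree on $K_0$. After conjugating $\eta$ by a unitary, they are equal. Then
$$\gamma_s(b)=(1-P)q(b)+\eta(\sigma_s(b))$$
is a homotopy of unital \sh s $\cM\to\cF'$ from $\gamma_0=q$ to $\gamma:=\gamma_1$. Now (ii) and the first part of (iii) are clear. The second part of (iii) holds because $\gamma(\cL)$ is a non-zero subset of the simple algebra $\eta(M_d)$, whose unit is $P$.

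Lemma~\ref{lm:standard} gives a standard map $\psi$ with twist $\lambda$ from $\cM$ to a block $\cM^\circ$ over $\cF'$, with data $V^\circ,\beta^\circ$. We lift the homotopy $\gamma_s$ to $\cM^\circ$. For $\psi(b)=(q(b),f)$, put $\psi_s(b)=(\gamma_s(b),f_s)$, where $f_s=f$ on $Y$ and, on the cone,
$$f_s(z,t)=\begin{cases}\beta^\circ(\gamma_{s-2t}(b))(z),&0\le t\le s/2,\\[2pt] f\big(z,\frac{2t-s}{2-s}\big),&s/2\le t\le1.\end{cases}$$
The two formulas agree at $t=s/2$, and $f_s|_Z=\beta^\circ(\gamma_s(b))$. So $\psi_s$ is a homotopy of unital \sh s $\cM\to\cM^\circ$ starting at $\psi$.

Take a faithful unital representation $\kappa\colon\cF'\to M_k$ with $k\ge\ep^{-1}\mathrm{rank}\,V^\circ$. Let $\cM'$ be the block given by $V^\circ\oplus\C^k$ and $\beta^\circ\oplus\kappa$. Let $\varphi$ be $\psi_1$ followed by the standard map $(a,f)\mapsto(a,f\oplus\kappa(a))$. Then $q'\circ\varphi=\gamma$, and (i) holds. Moreover,
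\begin{equation}\label{eq:fibre}
\varphi(b)(x)=\psi_1(b)(x)\oplus\kappa(\gamma(b)),\qquad x\in X,
\end{equation}
which gives (iv).

An extremal trace $\mu$ on $\cM'$ is the normalized trace of an irreducible representation. If this factors through $q'$, then (v) is trivial. If it is a point evaluation, then (v) holds with $\nu=\tr\circ\kappa$, because the first summand in \eqref{eq:fibre} accounts for a fraction at most $\ep$ of the dimension. The traces $\mu$ satisfying (v) form a weak$^*$ closed convex set, so (v) holds in general.
\end{proof}

\begin{proposition}\label{prop:transfer}
There is a unital separable RFD just-infinite \Cs{} $\cB$, an inductive limit of blocks, which realizes the marked simplex of $\cA$ by way of an affine homeomorphism $T(\cA)\to T(\cB)$, $\tau\mapsto\tilde\tau$. There are, moreover, isomorphisms $\alpha_i\colon G_i\to K_i(\cB)$ such that $\alpha_0(u)=[1]$ and
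$$\widehat{\alpha_0(g)}(\tilde\tau)=\widehat{\theta(g)}(\tau),\qquad g\in G_0,\quad\tau\in T(\cA).$$
\end{proposition}

\begin{proof}
The restriction map $\mathrm{Ext}(H,N)\to\mathrm{Ext}(\theta(G_0),N)$ is surjective. Hence there is an extension of abelian groups $0\to N\to\widetilde H\to H\to0$ in which the preimage of $\theta(G_0)$ is $G_0$, and whose quotient map restricts to $\theta$. As $K_0(\cA_m)$ is free, $\iota_{\cA_m}$ lifts to a homomorphism $s_m\colon K_0(\cA_m)\to\widetilde H$. We take $s_1([1])=u$.

Let $\cM_1$ be the block over $\C1$ given by the trivial line bundle; it is a block because $\xi([1])=0$. Given $\cM_n$ over $\cF_n=\cA_m$, apply Lemma~\ref{lm:step} with $\ep=2^{-n}$, with $I=\bigcap_{j\le n}\ker\pi_j$, with a finite set $\Omega_n$, and with the twist
$$\lambda(h)=s_m(h)-s_{m'}(h'),$$
where $h'$ is the image of $h$ in $K_0(\cA_{m'})$. We obtain a block $\cM_{n+1}$ over $\cF_{n+1}$, a map $\varphi_n$, a projection $P_n$, and $\gamma_n=q_{n+1}\circ\varphi_n$. Put $\cB=\varinjlim(\cM_n,\varphi_n)$, with associated maps $\varphi_{n,r}\colon\cM_r\to\cM_n$ for $r\le n\le\infty$.

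By separability we can choose the sets $\Omega_n$ so that, for each $r$, the elements $b\in\cM_r$ with $\varphi_{n,r}(b)\in\Omega_n$ for all large $n$ are dense. Below, (i)--(v) refer to Lemma~\ref{lm:step}. By (iii),
\begin{equation}\label{eq:norm}
\liminf_{n\to\infty}\|\gamma_n(\varphi_{n,r}(b))\|\ge\|\varphi_{\infty,r}(b)\|,\qquad b\in\cM_r.
\end{equation}

\emph{$K$-theory.} We use (i) and Lemma~\ref{lm:Kblock}. Since $\xi$ is surjective, \eqref{eq:K1} gives $K_1(\cB)\cong G_1$. If $\cF_n=\cA_m$, map $K_0(\cM_n)$ to $G_0$ by $(h,y)\mapsto s_m(h)+y$. By the choice of the twists these maps are compatible, so they define a homomorphism $K_0(\cB)\to G_0$. It is the identity on $N$, and modulo $N$ it is the isomorphism $\varinjlim\ker(\xi\circ\iota_{\cF_n})\to\ker\xi=\theta(G_0)$. It is therefore bijective, and it sends $[1]$ to $u$. Its inverse $\alpha_0$ satisfies
\begin{equation}\label{eq:pair}
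\theta\circ\alpha_0^{-1}\circ K_0(\varphi_{\infty,n})=\iota_{\cF_n}\circ K_0(q_n).
\end{equation}

\emph{Traces.} By (ii),
\begin{equation}\label{eq:close}
\|\nu\circ\gamma_n-\nu\circ q_n\|\le2^{1-n},\qquad\nu\in T(\cF_{n+1}).
\end{equation}
Hence, for $\tau\in T(\cA)$ and $b\in\cM_r$, the limit
$$\tilde\tau(\varphi_{\infty,r}(b))=\lim_{n\to\infty}\tau\big(q_n(\varphi_{n,r}(b))\big)$$
exists uniformly in $\tau$. It defines a continuous affine map $T(\cA)\to T(\cB)$ with
$$\|\tilde\tau\circ\varphi_{\infty,n}-\tau\circ q_n\|\le2^{2-n}.$$
If $\tilde\tau=\tilde\tau'$, then $\|(\tau-\tau')|_{\cF_n}\|\le2^{3-n}$ for all $n$, because $q_n$ is surjective. So the map is injective.

Let $\mu\in T(\cB)$ and put $\mu_n=\mu\circ\varphi_{\infty,n}$. By (v) and \eqref{eq:close} there are $\nu_n\in T(\cF_{n+1})$ with $\|\mu_n-\nu_n\circ q_n\|\le2^{2-n}$. Now $\mu_n=\mu_{n+1}\circ\varphi_n$ is within $2^{1-n}$ of $\nu_{n+1}\circ\gamma_n$, and hence within $2^{2-n}$ of $\nu_{n+1}\circ q_n$. Thus $\|(\nu_{n+1}-\nu_n)|_{\cF_n}\|\le2^{3-n}$. The $\nu_n$ therefore converge on $\bigcup_n\cF_n$ to some $\tau\in T(\cA)$, and $\|\mu_n-\tau\circ q_n\|\to0$. This shows that $\mu=\tilde\tau$, so $\tau\mapsto\tilde\tau$ is an affine homeomorphism.

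Since $\gamma_n$ is homotopic to $q_n$, the sequence defining $\tilde\tau$ is constant on projections in matrix algebras over $\cM_r$. Together with \eqref{eq:pair} this proves the formula for the pairing.

\emph{Ideals.} For $n\ge j$ we have $\pi_j(P_n)=0$, so $\pi_j\circ\gamma_n=\pi_j\circ q_n$. The maps $\pi_j\circ q_n$ thus induce a surjection $\tilde\pi_j\colon\cB\to M_{k_j}$ with $\tr\circ\tilde\pi_j=\tilde\tau_j$. These representations are pairwise inequivalent, and $\cB$ is infinite dimensional.

Let $J$ be a non-zero ideal of $\cB$, and put $J_n=\varphi_{\infty,n}^{-1}(J)$ and $I_n=q_n(J_n)$. Some $b\in J_r$ has non-zero image in $\cB$. By \eqref{eq:norm} and (iv), for all large $n$ the element $\varphi_{n,r}(b)\in J_n$ is non-zero at every point of $X$. No irreducible representation of $\cL_n$ then annihilates $J_n\cap\cL_n$, so $\cL_n\subseteq J_n$. Thus $J_n=q_n^{-1}(I_n)$ for all large $n$.

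For such $n$ we have $\gamma_n(\cL_n)\subseteq I_{n+1}$. So $P_n\in I_{n+1}$ by (iii), and $\gamma_n\equiv q_n$ modulo $I_{n+1}$ by (ii). For $b\in\cM_n$ it follows that
$$q_n(b)\in I_n\iff\varphi_n(b)\in J_{n+1}\iff\gamma_n(b)\in I_{n+1}\iff q_n(b)\in I_{n+1}.$$
Hence $I_n=\cF_n\cap I_{n+1}$ for all large $n$. The closure $I$ of the union of these $I_n$ is a non-zero ideal of $\cA$ with $I\cap\cF_n=I_n$. The maps $\cM_n\to\cA/I$ given by $q_n$ are compatible and have kernels $J_n$. They induce an isomorphism $\cB/J\cong\cA/I$, so $\cB$ is just-infinite.

If $J$ is the kernel of a finite dimensional irreducible representation, then $\cA/I$ is simple. So $I=\ker\pi_j$ for some $j$, and by construction $J=\ker\tilde\pi_j$. Finally, $\bigcap_j\ker\tilde\pi_j$ has infinite codimension and hence is zero, so $\cB$ is RFD.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Delta$ be a metrizable Choquet simplex, $\{e_j\}_{j=1}^\infty$ a sequence in $\Delta$, and $\{k_j\}_{j=1}^\infty$ a sequence of positive integers. Let $G_0$ and $G_1$ be countable abelian groups, let $u\in G_0$, and let $\theta\colon G_0\to\Aff(\Delta)$ be a homomorphism with $\theta(u)=1$. The following are equivalent:
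\begin{enumerate}
\item The $e_j$ are distinct extreme points, $k_j\to\infty$, and $k_j\,\theta(g)(e_j)\in\Z$ for all $j$ and all $g\in G_0$.
\item There are a unital separable RFD just-infinite \Cs{} $\cB$, an enumeration $\{\pi_j\}$ of its finite dimensional irreducible representations up to equivalence, an affine homeomorphism $\chi\colon\Delta\to T(\cB)$, and isomorphisms $\alpha_i\colon G_i\to K_i(\cB)$, such that
$$\dim\pi_j=k_j,\qquad\chi(e_j)=\tr\circ\pi_j,\qquad\alpha_0(u)=[1],\qquad\widehat{\alpha_0(g)}\circ\chi=\theta(g),$$
for all $j$ and all $g\in G_0$.
\item Statement {\rm(ii)} holds with $\cB$ an inductive limit of subhomogeneous \Cs s.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (iii). The group $D=\theta(G_0)$ is a countable subgroup of $E$ containing $1$. Let $\cA$ be the AF-algebra given by Theorem~\ref{thm:AF}. Regard $\theta$ as a map into $H=K_0(\cA)$, and apply Proposition~\ref{prop:transfer}.

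Clearly (iii) implies (ii). The implication (ii) $\Rightarrow$ (i) is \eqref{eq:int} together with the facts recalled before it.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} treats $K_0(\cB)$ as a group with a distinguished element and a pairing; it does not prescribe the positive cone. Similarly, Corollary~\ref{cor:prod} determines the marked simplices that come from ordered subgroups of $\prod_j\Z$, but it does not list those subgroups. That is a further problem from \cite[Remark 3.5]{Ror}, which we do not settle.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}
By Theorem~\ref{thm:AF}, each infinite dimensional metrizable Choquet simplex is the trace simplex of a RFD just-infinite AF-algebra with exactly one irreducible representation in each finite dimension.

Such an algebra has no Bratteli diagram with property (RFD-JI) of \cite[Definition 5.1]{Ror}, so the sufficient condition of \cite[Theorem 5.5]{Ror} is not necessary. Indeed, that property yields an enumeration of the representations and arbitrarily large $r$ such that
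$$k_j\ge s:=k_1+\dots+k_r,\qquad j>r.$$
If each positive integer occurs once among the $k_j$, then $1,\dots,s-1$ must all occur among $k_1,\dots,k_r$. This gives $r(r+1)/2\le s\le r+1$, so $r\le2$.
\end{example}

\begin{example}
Let $S$ be the one-point compactification of $\N$ with an extra isolated point $*$ added, and let $\Delta$ be the simplex of probability measures on $S$. Take $e_j=\delta_j$ and any $k_j\to\infty$. The function $f(\mu)=\mu(\{*\})$ vanishes at every $e_j$, so $D=\Z1+\Q f$ is contained in $E$.

Theorem~\ref{thm:AF} gives a RFD just-infinite AF-algebra $\cA$ with $\Q\subseteq K_0(\cA)$. Hence $K_0(\cA)$ does not embed into $\prod_j\Z$, even as an abstract group. This answers the question from \cite[Remark 3.5]{Ror} quoted in the introduction. Note also that the type II$_1$ trace $\chi(\delta_*)$ is not a limit of traces of finite dimensional representations.
\end{example}

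\begin{example}
Take any marked simplex, any countable abelian group $G_1$, and $(G_0,u)=(\Z,1)$. Condition (i) of Theorem~\ref{thm:main} then holds automatically, and we obtain a nuclear RFD just-infinite \Cs{} $\cB$. The faithful trace $\sum_j2^{-j}\tau_j$ takes integer values on projections, so $0$ and $1$ are the only projections in $\cB$. Thus every marked simplex is realized by a projectionless algebra, and nuclear RFD just-infinite \Cs s need not have real rank zero.
\end{example}

{\small
\begin{thebibliography}{10}

\bibitem{Alf} E.~M. Alfsen, \emph{Compact convex sets and boundary integrals}, Springer, 1971.

\bibitem{BGS} V.~Belyaev, R.~Grigorchuk, and P.~Shumyatsky, \emph{On just-infiniteness of locally finite groups and their $C^*$-algebras}, arXiv:1606.07648.

\bibitem{Bla} B.~Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{EHS} E.~G. Effros, D.~E. Handelman, and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. \textbf{102} (1980), 385--407.

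\bibitem{Ell76} G.~A. Elliott, \emph{On the classification of inductive limits of sequences of semisimple finite-dimensional algebras}, J. Algebra \textbf{38} (1976), 29--44.

\bibitem{Ell96} G.~A. Elliott, \emph{An invariant for simple $C^*$-algebras}, Canadian Mathematical Society 1945--1995, Vol.~3, 1996, pp.~61--90.

\bibitem{Goo} K.~R. Goodearl, \emph{Notes on a class of simple $C^*$-algebras with real rank zero}, Publ. Mat. \textbf{36} (1992), 637--654.

\bibitem{GMR} R.~Grigorchuk, M.~Musat, and M.~R\o rdam, \emph{Just-infinite $C^*$-algebras}, Comment. Math. Helv. \textbf{93} (2018), 157--201; arXiv:1604.08774.

\bibitem{Han} D.~Handelman, \emph{Simple archimedean dimension groups}, arXiv:1102.2965.

\bibitem{Ror} M.~R\o rdam, \emph{Just-infinite $C^*$-algebras and their invariants}, arXiv:1705.02818.

\end{thebibliography}
}

\end{document}
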